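# Information theories with no incompatible tests: hidden symmetry or factorial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** If all tests of an information theory are weakly compatible, its systems are known to be classical. This necessary condition does not say how the systems compose, which transformations they admit, or whether the tests are also strongly compatible. We answer these questions for strongly causal operational probabilistic theories whose dimensions grow slower than factorially. We show that this class contains every theory with $n$-local discriminability. Within it, weak compatibility of all tests, strong compatibility of all tests, broadcasting, and classicality of all systems are equivalent. They hold exactly when the theory is classical probability theory restricted to the operations covariant under a profinite group, and the group is unique. It is finite precisely when the theory is $n$-local for some $n$, and has order at most two precisely when the theory is bilocal. The growth condition is sharp: three explicit theories of factorial growth separate classicality, weak compatibility, strong compatibility and the group description.

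## I. Introduction

Quantum devices cannot always be operated together, while classical ones can. It is natural to ask whether this difference identifies classical theory among all theories of information. For observables, with no restriction on measurements, universal compatibility is equivalent to having a simplex of states [1]. For devices with a physical output, compatibility also depends on the available transformations and on the rule for composing systems.

D'Ariano, Perinotti and Tosini [2] studied this problem in operational probabilistic theories [3]. They distinguished strong compatibility, which extends the joint implementation of quantum channels [4], from weak compatibility, where one test can be converted into the other afterwards. Their main theorem states that all tests are weakly compatible if and only if all information can be extracted without disturbance. They deduced that every system is then classical.

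This does not determine the theory, because classical systems can compose in unusual ways [5]. Bilocal classical theory [6] violates local discriminability but has an ontological model, while some latent classical theories have none [7]. Further examples arise by *twirling*, that is, by keeping only the operations covariant under a group [8,9]. Under $n$-local discriminability [10], Ref. [5] describes composite state spaces by sets of weights, without determining which weights are consistent. Restricting the transformations produces still more possibilities. Without conditional operations, classical systems can have irreversible tests [11], and Ref. [12] reports that this persists in a bilocal theory with conditional operations.

Here we classify the theories with no incompatible tests under a single growth condition: for each system $A$, some number $k$ of copies of $A$ has dimension below $k!$. Under this condition we prove the converse of the classicality result of Ref. [2], upgrade weak compatibility to strong compatibility, and show that twirling accounts for every example. No group or copying operation is assumed. Both are constructed from the composition rule. We also show that these conclusions fail at factorial growth. Our theorem conflicts with the bilocal example of Ref. [12], and we give an explicit circuit that exhibits the discrepancy.

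The argument borrows ideas from several places. Recovering a group from a growth bound is the theme of Deligne's theorem on tensor categories [13]. Recovering one from amalgamation follows Fraïssé; see Ref. [14] for a categorical version. Jumps from exponential to factorial growth are familiar for hereditary classes of finite structures [15]. The last step of our proof is a classical form of port-based teleportation [16]. We use none of these results directly, and we prove the statements that we need.

Section II fixes the framework and the growth condition. Section III compares the notions of full compatibility. Section IV proves the classification and derives its consequences.

## II. Operational probabilistic theories

We follow Refs. [2,3]. A theory $\Theta$ has a set of systems, closed under composition $AB$, with a trivial system $I$. A test from $A$ to $B$ is a finite family $\mathsf A=\{\mathcal A_i\}$ of transformations. Tests can be composed in sequence and in parallel, and coarse-grained. The theory contains identities $\mathcal I_A$ and swaps, which permute subsystems. Parallel composition is written $\otimes$, although it need not be a tensor product. We write $A^k$ for $k$ copies of $A$.

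States are transformations from $I$, and effects are transformations to $I$. A test with trivial output is an observation test, and a test with one outcome is a channel. Two transformations with input $A$ are equal if they act identically on the states of $AE$ for every $E$. The states and effects of $A$ span dual real vector spaces of finite dimension $D(A)\geq1$. Products of linearly independent states are linearly independent, so

$$D(AB)\geq D(A)D(B).\tag{1}$$

### A. Causality and classical systems

The following standard assumptions hold throughout.

- **Strong causality.** The outcome of a test may select the next test. In particular, each system has a unique deterministic effect $e$ [3].
- **Convexity.** Every finite probability distribution is a test of the trivial system.
- **Normalization and closure.** Every state is proportional to a normalized one. The normalized states of a system form a closed set, as do its observation tests with a given number of outcomes.

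The marginal of a state $\rho$ on a subsystem $A$, obtained by applying $e$ to the rest, is denoted $\rho|_A$. We write $\Omega(A)$ for the set of pure states, the extreme points of the set of normalized states. If a multiple of a pure state is a sum of states, every summand is proportional to that pure state.

**Definition 1 (Classical system).** A system $A$ is *classical* if $\Omega(A)$ is finite and some observation test $\{\hat\omega\}_{\omega\in\Omega(A)}$ satisfies $(\hat\omega|\omega')=\delta_{\omega\omega'}$.

This is the definition of Ref. [5]. It does not require the measurement to be non-disturbing. For a classical system $D(A)=|\Omega(A)|$, and every state is a unique non-negative combination of pure states. We therefore regard normalized states as probability distributions on $\Omega(A)$ and speak of their supports.

We will use the following fact for theories with classical systems.

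**(P)** Let a state $\rho$ of $AE$ have pure marginal $\eta$ on $E$, and let $\mathcal T$ be any transformation with input $A$. Then every pure state in the support of $(\mathcal T\otimes\mathcal I_E)\rho$ has marginal $\eta$ on $E$.

To see this, complete $\mathcal T$ to a test, expand all the output states into pure states, and take marginals on $E$. The result is a decomposition of the pure state $\eta$.

### B. Growth of dimensions

**Definition 2 ($n$-local discriminability [10,5]).** A theory is *$n$-local* if, for all systems $A_1,\dots,A_m$, the effect space of $A_1\cdots A_m$ is spanned by products of effects that each involve at most $n$ of the $A_i$.

The cases $n=1$ and $n=2$ are called local and bilocal discriminability.

**Definition 3 (Subfactorial theory).** A theory is *subfactorial* if for every system $A$ there is a $k\geq1$ with $D(A^k)<k!$.

**Lemma 1.** *Every $n$-local theory is subfactorial.*

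*Proof.* Put $L=n!$ and let $c$ be the number of partitions of a set with $2L$ elements. Regard $A^{2Lr}$ as $2L$ parties, each holding $A^r$. Consider a partition of the parties into blocks of sizes $j_1,\dots,j_b\leq n$. Each $j_i$ divides $L$. By Eq. (1), products of effects along this partition span a space of dimension at most

$$\prod_i D(A^{j_ir})\leq\prod_i D(A^{Lr})^{j_i/L}=D(A^{Lr})^2 .$$

Hence $D(A^{2Lr})\leq c\,D(A^{Lr})^2$. The numbers $u_t=c\,D(A^{L2^t})$ thus satisfy $u_{t+1}\leq u_t^2$. For $k=L2^t$ we obtain $D(A^k)\leq u_0^{k/L}$, which is below $k!$ for large $t$. ∎

## III. Compatible tests

We recall the two notions of Ref. [2]. Let $\mathsf A=\{\mathcal A_i\}$ be a test from $A$ to $B$, and $\mathsf B=\{\mathcal B_j\}$ a test from $A$ to $C$.

**Definition 4 (Strong compatibility).** The tests are *strongly compatible* if there is a test $\{\mathcal D_{ij}\}$ from $A$ to $BC$ with

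$$\mathcal A_i=\sum_j(\mathcal I_B\otimes e)\mathcal D_{ij},\qquad \mathcal B_j=\sum_i(e\otimes\mathcal I_C)\mathcal D_{ij}.$$

**Definition 5 (Weak compatibility).** We write $\mathsf A\to\mathsf B$ if there are a test $\{\mathcal C_k\}$ from $A$ to some $BB'$, tests $\{\mathcal P^{(k)}_l\}_l$ from $BB'$ to $C$, and partitions $\{V_i\}$, $\{W_j\}$ of the relevant outcome sets, such that

$$\mathcal A_i=\sum_{k\in V_i}(\mathcal I_B\otimes e)\mathcal C_k,\qquad \mathcal B_j=\sum_{(k,l)\in W_j}\mathcal P_l^{(k)}\mathcal C_k .$$

The tests are *weakly compatible* if $\mathsf A\to\mathsf B$ and $\mathsf B\to\mathsf A$.

A theory has *full strong* (or *full weak*) *compatibility* if any two tests with the same input are strongly (or weakly) compatible. It has *full information without disturbance* if $\mathsf A\to\{\mathcal I_A\}$ for every test $\mathsf A$ with input $A$. A *broadcasting channel* is a channel $\Delta$ from $A$ to $AA$ with $(\mathcal I_A\otimes e)\Delta=(e\otimes\mathcal I_A)\Delta=\mathcal I_A$.

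The next proposition collects known implications [2,4]. We include a proof adapted to our assumptions.

**Proposition 1.** *Full strong compatibility is equivalent to the existence of a broadcasting channel for every system, and it implies full weak compatibility. Full weak compatibility is equivalent to full information without disturbance, and it implies that every system is classical.*

*Proof.* A broadcasting channel is a joint implementation of $\mathcal I_A$ with itself. Given one, $\{(\mathcal A_i\otimes\mathcal B_j)\Delta\}$ jointly implements any two tests. A joint implementation also gives $\mathsf A\to\mathsf B$, by discarding $B$ in the post-processing, and likewise $\mathsf B\to\mathsf A$.

Full weak compatibility includes the condition $\mathsf A\to\{\mathcal I_A\}$. Conversely, once the input has been restored, any test can be applied to it.

Now assume full information without disturbance. Choose an observation test $\{a_i\}$ that separates the states of $A$. One exists by randomizing over finitely many tests. The relation $\{a_i\}\to\{\mathcal I_A\}$ provides a test $\mathcal N_i=\sum_{k\in V_i}\mathcal P^{(k)}\mathcal C_k$, where the $\mathcal P^{(k)}$ are channels, such that

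$$\sum_i\mathcal N_i=\mathcal I_A,\qquad e\,\mathcal N_i=a_i.$$

For pure $\omega$ this forces $\mathcal N_i\omega=(a_i|\omega)\,\omega$. Repeating the test therefore yields independent samples from $(a_i|\omega)$.

By the law of large numbers, any finite set of pure states can be discriminated with arbitrarily small error. By closure and compactness, it can be discriminated perfectly. Such a set is linearly independent, so there are at most $D(A)$ pure states, and $A$ is classical. ∎

### A. Comparing the notions of full compatibility

We now show that neither one-way implication of Proposition 1 can be reversed in general. The examples use random labels that can only be compared for equality, as in probabilistic models of name generation [17].

The system $U^k$ consists of $k$ slots, each holding a label in $[0,1]$. The *pattern* $\lambda$ of a list of labels is the partition of the slots by equality.

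A *wiring* $w$ from $k$ slots to $l$ slots fills each output slot either with the label of a specified input slot or with a fresh, uniformly random label. Several output slots may be specified to share a fresh label. Different fresh labels are independent. There are finitely many wirings for given $k$ and $l$. An input slot is *dropped* if it is sent to no output. A wiring is *copy-free* if it sends no input slot to two outputs.

A test is specified by probabilities $p(i,w|\lambda)$. On an input with pattern $\lambda$, it draws $(i,w)$, announces $i$, and applies $w$. As always, operationally equivalent events are identified. We define three families.

- $\Theta_2$ contains all these tests.
- $\Theta_1$ contains those that use only copy-free wirings.
- $\Theta_0$ contains those of $\Theta_1$ for which $p(i,w|\lambda)$ depends only on the restriction of $\lambda$ to the slots dropped by $w$.

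**Proposition 2.** *The three families are theories satisfying the assumptions of Section II. They have the same states and observation tests, and all their systems are classical. None is subfactorial, but $\log D(A^k)=O(k\log k)$ for every system $A$. Moreover:*

1. *$\Theta_2$ has full strong compatibility.*
2. *$\Theta_1$ has full weak compatibility, but $U$ has no broadcasting channel.*
3. *In $\Theta_0$ all observation tests are compatible, but every test summing to an identity consists of multiples of that identity. In particular, full weak compatibility fails.*

*Proof.* Fresh labels almost surely differ from all other labels. The output pattern $\lambda'$ of a wiring is therefore a function of $\lambda$ and $w$. A conditioned sequence of two tests applies the composite of $w$ and $w'$ with weight

$$p(i,w|\lambda)\,p^{(i)}(j,w'|\lambda').$$

This has the required form, and composites of copy-free wirings are copy-free.

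For $\Theta_0$, consider an input slot that is dropped by $w$, or sent by $w$ to a slot dropped by $w'$. Since $w$ is copy-free, the composite drops this slot. Both factors above thus depend only on the pattern of the slots dropped by the composite. All three families are also closed under parallel composition and coarse-graining, and contain identities, swaps and random choices.

A wiring with no input is a partition of its output slots. An observation test drops all slots, so it is an arbitrary post-processing of the pattern. In all three theories, therefore, $\Omega(U^k)$ is the set of partitions of $k$ slots, and reading the pattern discriminates these states. Normalization and closure follow, and all observation tests are compatible. We have $D(U^k)\leq k^k$. Pairing $k$ slots with $k$ other slots in all possible ways gives $D((U^2)^k)\geq k!$.

(1) The wiring that duplicates every slot is a broadcasting channel.

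(2) Given a test on $U^k$, retain $(i,w)$ as the outcome and route the dropped slots to an ancilla $U^k$, padded with fresh labels. This is a test of $\Theta_1$ that realizes the original one. Once $w$ is known, a copy-free wiring restores the input. Hence $\Theta_1$ has full information without disturbance.

Next, apply a channel from $U$ to $UU$ to one of two slots with equal labels. At most one output can match the untouched slot. Broadcasting would require both outputs to match it with certainty.

(3) Let $\{\mathcal N_i\}$ sum to the identity on $U^k$. Apply it to $k$ distinct labels, each shared with an ancillary slot. The outputs must match the ancillas slot by slot. The identity wiring is therefore drawn with probability one on this input.

That wiring drops nothing, so $p(i,\mathrm{id}|\lambda)=p_i$ is independent of $\lambda$, and $\sum_ip_i=1$. Hence $\mathcal N_i=p_i\mathcal I$. The pattern measurement on $U^2$ thus has no realization summing to the identity, although full weak compatibility would provide one, as in the proof of Proposition 1. ∎

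Section IV of Ref. [2] states in passing that a theory with no weakly incompatible tests has no strongly incompatible ones. The theory $\Theta_1$ shows that this needs an additional hypothesis. We next prove that subfactorial growth suffices.

## IV. Theories with no incompatible tests

### A. Twirled classical theories

The following is the classical case of the construction in Refs. [8,9].

**Definition 6 (Twirled classical theory).** Assign a finite set $X_A$ to each system, with $X_I$ a point and with associative, unital identifications $X_{AB}=X_A\times X_B$. Let $G$ be a closed subgroup of $\prod_A\mathrm{Sym}(X_A)$ that acts on composites by $g(x,y)=(gx,gy)$.

The *twirled classical theory* with these data has as its tests from $A$ to $B$ all families of non-negative matrices $K_i(y|x)$ satisfying

$$\sum_{i,y}K_i(y|x)=1,\qquad K_i(gy|gx)=K_i(y|x)\quad\text{for all }g\in G.\tag{2}$$

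Composition is by matrix product and tensor product, and swaps exchange coordinates.

The group $G$ is profinite. Any profinite group, with a jointly faithful family of finite continuous actions closed under products, gives such a theory.

The pure states of $A$ are the uniform distributions on the orbits in $X_A$, and the indicator functions of the orbits discriminate them. Thus $D(A^k)\leq|X_A|^k$, and the theory is subfactorial. The map $x\mapsto(x,x)$ is covariant and is a broadcasting channel.

### B. Reconstructing the symmetry

In this subsection $\Theta$ is subfactorial and all its systems are classical. We will find states that act as complete reference frames, and describe each system by its possible relations to such a frame.

**Lemma 2 (Pure marginals and amalgamation).**

(a) *Every $\omega\in\Omega(AB)$ has pure marginals and lies in the support of $\omega|_A\otimes\omega|_B$.*

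(b) *If $\alpha\in\Omega(AR)$ and $\eta\in\Omega(RE)$ have the same marginal on $R$, then some pure state of $ARE$ has marginals $\alpha$ and $\eta$.*

Part (a) was obtained for $n$-local theories in Ref. [5].

*Proof.* (a) Suppose that $\omega$ is outside the support, so that $\hat\omega$ vanishes on $\omega|_A\otimes\omega|_B$. For a permutation $\sigma$ of $\{1,\dots,k\}$, let $\rho_\sigma$ be the state of $(AB)^k$ in which the pairs $A_iB_{\sigma(i)}$ are independently prepared in $\omega$. Let $c_\sigma$ be the product of the effects $\hat\omega$ on the same pairs. Then $(c_\sigma|\rho_\sigma)=1$.

If $\sigma'(i)\neq\sigma(i)$ for some $i$, the marginal of $\rho_\sigma$ on $A_iB_{\sigma'(i)}$ is $\omega|_A\otimes\omega|_B$. Replacing the other factors of $c_{\sigma'}$ by $e$ can only increase the probability, so $(c_{\sigma'}|\rho_\sigma)=0$. The $\rho_\sigma$ are therefore linearly independent. This gives $D((AB)^k)\geq k!$ for every $k$, a contradiction.

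Expanding the two marginals into pure states now places $\omega$ in the support of $a\otimes b$ for some pure $a$ and $b$. By (P), its marginals are $a$ and $b$.

(b) The state $\alpha|_A\otimes\eta$ has marginal $\alpha|_A\otimes\alpha|_R$ on $AR$. By (a), the support of this marginal contains $\alpha$. Hence some pure state in the support of $\alpha|_A\otimes\eta$ has marginal $\alpha$ on $AR$. By (P), its marginal on $RE$ is $\eta$. ∎

Marginalization is thus a map between sets of pure states. On mixed states it is the induced map of probability distributions. For $r\in\Omega(R)$, put

$$\mathrm{Ext}_r(A)=\{\omega\in\Omega(AR):\ \omega|_R=r\}.$$

Let $A_1,A_2$ be copies of $A$. Call $\delta\in\Omega(A_1A_2)$ *separated* if it has a pure extension $\nu\in\Omega(A_1A_2C)$, for some $C$, such that $\nu|_{A_1C}\neq\nu|_{A_2C}$ as states of $AC$. Otherwise call $\delta$ *diagonal*.

**Lemma 3 (Bounded number of extensions).** *For each $A$, the numbers $|\mathrm{Ext}_r(A)|$ are bounded uniformly in $R$ and $r$.*

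*Proof.* Let $\tau$ be a normalized state of a system $C$. For $\delta\in\Omega(A_1A_2)$, let $q_\tau(\delta)$ be the probability that a pure state drawn from $\delta\otimes\tau$ has equal marginals on $A_1C$ and $A_2C$. We claim that

$$q_{\tau\otimes\tau'}(\delta)\leq q_\tau(\delta)\,q_{\tau'}(\delta).\tag{3}$$

Write $\delta\otimes\tau=\sum_\nu p_\nu\nu$, so that $\delta\otimes\tau\otimes\tau'=\sum_\nu p_\nu\,\nu\otimes\tau'$. Each $\nu\otimes\tau'$ has the pure marginal $\nu$ on $A_1A_2C$. Its marginal on $A_1A_2C'$ is $\delta\otimes\tau'$, whatever $\nu$ is. Agreement relative to $C$ and agreement relative to $C'$ are therefore independent events. Agreement relative to $CC'$ implies both, which proves Eq. (3).

If $\nu$ witnesses that $\delta$ is separated, then $q_{\nu|_C}(\delta)<1$ by Lemma 2(a). The set $\Omega(AA)$ is finite. Taking products of sufficiently many such witnesses, Eq. (3) gives a single system $C$ and state $\tau$ with

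$$q_\tau(\delta)\leq\tfrac12\quad\text{for every separated }\delta .$$

Suppose now that the numbers $|\mathrm{Ext}_r(A)|$ are unbounded. For any $m$, choose $r$ with $m$ distinct extensions $\alpha_1,\dots,\alpha_m$. Repeated use of Lemma 2(b) gives a pure state of $A^mR$ with marginal $\alpha_i$ on $A_iR$. Let $\mu$ be its marginal on $A^m$. Every pair marginal of $\mu$ is separated.

Draw a pure state from $\mu\otimes\tau^{\otimes m}$. By Eq. (3), the probability that two of its $m$ marginals on the systems $A_iC^m$ coincide is at most $\binom m2 2^{-m}<1$. So there is a pure state of $A^mC^m$ for which these marginals are all different. Permuting the $A_i$ produces $m!$ distinct pure states.

Thus $D((AC)^m)\geq m!$ for every $m$, with $C$ independent of $m$. This is a contradiction. ∎

Call $r$ a *reference for $A$* if it maximizes $|\mathrm{Ext}_r(A)|$. Let $r'$ be a pure extension of a reference $r$. The marginalization map $\mathrm{Ext}_{r'}(A)\to\mathrm{Ext}_r(A)$ is onto by Lemma 2(b). By maximality it is bijective, and $r'$ is again a reference. Applying this to each $r'\in\mathrm{Ext}_r(B)$ shows that marginalization gives a bijection

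$$\mathrm{Ext}_r(AB)\cong\mathrm{Ext}_r(A)\times\mathrm{Ext}_r(B).\tag{4}$$

**Definition 7 (Coordinates).** A *system of coordinates* consists of finite sets $X_A$ that compose as in Definition 6, together with surjections $\pi:X_A\to\Omega(A)$, such that:

- (C1) Discarding or permuting subsystems of $\pi(x_1,\dots,x_m)$ deletes or permutes the corresponding entries.
- (C2) If $\omega\in\Omega(AE)$ and $\omega|_A=\pi(x)$, then $\omega=\pi(x,z)$ for some $z\in X_E$.
- (C3) For $x,y\in X_A$, the state $\pi(x,y)$ is diagonal if and only if $x=y$.

An *isomorphism* from $(X,\pi)$ to $(X',\pi')$ is a family of bijections $h_A:X_A\to X'_A$ with $\pi'h_A=\pi$ and $h_{AB}=h_A\times h_B$.

The next two proofs use the compactness fact that an inverse limit of non-empty finite sets over a directed set is non-empty.

**Lemma 4 (Existence of coordinates).** *There is a system of coordinates in which every transformation $\mathcal T$ from $A$ to $B$ has a non-negative matrix $M_{\mathcal T}$ satisfying*

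$$(\mathcal T\otimes\mathcal I_E)\,\pi(x,z)=\sum_{y\in X_B}M_{\mathcal T}(y|x)\,\pi(y,z)\tag{5}$$

*for all $E$, $x\in X_A$ and $z\in X_E$.*

*Proof.* Choose a reference $r_A\in\Omega(R_A)$ for every system $A$. For a finite set $F$ of systems, let $R_F$ be the composite of the $R_A$ with $A\in F$, in some fixed order. The pure states of $R_F$ with marginals $r_A$ form a finite set. It is non-empty because it contains the support of $\bigotimes_{A\in F}r_A$. By compactness we can choose such states $r_F$ consistently under marginalization.

Let $X_A$ be the set of consistent families $x=(x_F)_F$ with $x_F\in\mathrm{Ext}_{r_F}(A)$. If $A\in F$, then $r_F$ is a reference for $A$, so $x\mapsto x_F$ is a bijection onto $\mathrm{Ext}_{r_F}(A)$. From now on $F$ contains all the finitely many systems involved in each step.

Put $\pi(x)=x_F|_A$. Equation (4) identifies $X_{AB}$ with $X_A\times X_B$. Since this identification is given by marginals, it is associative and unital, and (C1) holds.

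For (C2), amalgamate $x_F$ and $\omega$ over $A$ using Lemma 2(b). The result lies in $\mathrm{Ext}_{r_F}(AE)$ and has the form $(x,z)_F$. The case $A=I$ shows that $\pi$ is surjective.

For (C3), if $x\neq y$, then $(x,y)_F$ witnesses that $\pi(x,y)$ is separated. On the other hand, every pure extension of $\pi(x,x)$ has the form $\pi(x,x,z)$ by (C2). Both of its relevant marginals equal $\pi(x,z)$.

Finally, by (P) we can write

$$(\mathcal T\otimes\mathcal I_{R_F})\,x_F=\sum_yM_{\mathcal T}(y|x)\,y_F .$$

Marginalizing from a larger $F$ shows that the coefficients do not depend on $F$. Again by (P), the state $(\mathcal T\otimes\mathcal I_{ER_F})(x,z)_F$ is supported on pure states with marginal $z_F$. These are the states $(y,z)_F$. Discarding $E$ shows that their coefficients are $M_{\mathcal T}(y|x)$. Discarding $R_F$ instead gives Eq. (5). ∎

**Lemma 5 (Homogeneity).** *Let $(X,\pi)$ and $(X',\pi')$ be systems of coordinates. If $x\in X_A$ and $x'\in X'_A$ satisfy $\pi(x)=\pi'(x')$, then some isomorphism sends $x$ to $x'$.*

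*Proof.* Fix a finite set $F$ of systems containing $A$. Let $\mathbf z$ be a list in which every element of every $X_B$, $B\in F$, occurs three times. By (C2) there is a list $\mathbf z'$ with

$$\pi(x,\mathbf z)=\pi'(x',\mathbf z').$$

By (C1), the same equality holds for corresponding sublists. By (C3), two entries belonging to the same system are equal on the left exactly when they are equal on the right.

Matching the entries therefore defines injections $h_B:X_B\to X'_B$ for $B\in F$, with $\pi'h_B=\pi$ and $h_A(x)=x'$. Exchanging the roles of the two coordinate systems gives $|X_B|=|X'_B|$, so these maps are bijections.

Suppose that $B,C,BC\in F$. Choose three different positions in the list, holding $y\in X_B$, $w\in X_C$ and $(y,w)\in X_{BC}$. Their joint marginal is a diagonal state of $(BC)(BC)$. Applying (C3) on the right gives $h_{BC}(y,w)=(h_By,h_Cw)$.

For each $F$, the families $(h_B)_{B\in F}$ with these properties thus form a non-empty finite set. Compactness gives the required isomorphism. ∎

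### C. Classification of fully compatible theories

**Theorem 1.** *Let $\Theta$ be subfactorial; for example, let it be $n$-local for some $n$. The following conditions are equivalent.*

1. *$\Theta$ has full weak compatibility.*
2. *$\Theta$ has full information without disturbance.*
3. *$\Theta$ has full strong compatibility.*
4. *Every system has a broadcasting channel.*
5. *Every system is classical.*
6. *$\Theta$ is isomorphic to a twirled classical theory.*

*In that case, the group $G$ and its actions on the sets $X_A$ are unique up to isomorphism.*

*Proof.* Section IV A gives $6\Rightarrow4$. Proposition 1 gives $4\Leftrightarrow3\Rightarrow1\Leftrightarrow2\Rightarrow5$. We prove $5\Rightarrow6$, and then uniqueness.

*The representation.* Take the coordinates of Lemma 4. Setting $E=B$ and $z=y$ in Eq. (5), condition (C3) gives

$$M_{\mathcal T}(y|x)=\text{total weight of the diagonal states in }(\mathcal T\otimes\mathcal I_B)\,\pi(x,y).\tag{6}$$

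So only one matrix satisfies Eq. (5). Conversely, this matrix determines $\mathcal T$, since the states $\pi(x,z)$ exhaust $\Omega(AE)$.

Uniqueness in Eq. (5) shows that $M$ preserves sums, probabilities, identities and sequential composition, and that $M_{\mathcal T\otimes\mathcal I}=M_{\mathcal T}\otimes 1$. By (C1), swaps exchange coordinates and $M_e$ is the constant function $1$. Hence $M$ preserves all parallel compositions, and every test is represented by matrices with a stochastic sum.

*The group.* Let $G$ be the group of automorphisms of the coordinates. It is a closed subgroup of $\prod_A\mathrm{Sym}(X_A)$ and acts on composites as Definition 6 requires. By Lemma 5, its orbits are exactly the fibres of $\pi$. The right-hand side of Eq. (6) depends only on $\pi(x,y)$, so every $M_{\mathcal T}$ is covariant. Thus $M$ embeds $\Theta$ in the twirled classical theory of $G$.

*All covariant tests occur.* For a pure state $\omega$, Eq. (5) gives $\omega=\sum_yM_\omega(y)\pi(y)$. Therefore $M_\omega$ is supported on the orbit $\pi^{-1}(\omega)$, and it is uniform there by invariance. Similarly, $M_{\hat\omega}$ is the indicator function of that orbit. By convexity and conditioning, $\Theta$ contains all invariant probability distributions and all invariant observation tests.

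Now let $\{K_i\}$ satisfy Eq. (2), and enumerate $X_A=\{x_1,\dots,x_N\}$. Put

$$p(i|x)=\sum_yK_i(y|x),\qquad L_i(y|x)=K_i(y|x)/p(i|x),$$

taking $L_i(\cdot|x)$ uniform when $p(i|x)=0$. The function $p$ is invariant and each $L_i$ is covariant. Consider the following circuit on an input $A$.

(i) Prepare copies $A_1,\dots,A_N$ of $A$, and a copy $B_{j,i}$ of $B$ for each pair $(j,i)$, in the following distribution. Draw $g$ from the Haar measure of $G$, place $gx_j$ in $A_j$, and place independent samples from $L_i(\cdot|gx_j)$ in the $B_{j,i}$. This distribution is invariant, so it is a state of $\Theta$.

(ii) Measure $AA_1\cdots A_N$. On $(x,u_1,\dots,u_N)$, report the least $j$ with $u_j=x$, or $j=1$ if there is none. Also report an index $i$ drawn from $p(\cdot|x)$. This observation test is invariant, so it belongs to $\Theta$.

(iii) On outcome $(j,i)$, output $B_{j,i}$ and discard the other systems. Then forget $j$.

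Strong causality makes this circuit a test of $\Theta$. For every $g$ and $x$, exactly one $j$ satisfies $gx_j=x$. The event $i$ therefore has matrix $p(i|x)L_i(y|x)=K_i(y|x)$. This proves condition 6.

*Uniqueness.* Consider any presentation of $\Theta$ as a twirled classical theory, with group $G'$ and sets $X'_A$. Let $\pi'(x)$ be the uniform distribution on the orbit of $x$. Conditions (C1) and (C2) are immediate. The state $\pi'(x,x)$ is diagonal by (C2). For $x\neq y$, the extension $\pi'(x,y,x)$ shows that $\pi'(x,y)$ is separated. So $(X',\pi')$ is a system of coordinates.

Its automorphism group contains $G'$. Conversely, an automorphism preserves the orbit of every finite list, so it agrees on that list with an element of $G'$. Since $G'$ is closed, the automorphism belongs to $G'$. Lemma 5 with $A=I$ now gives an isomorphism between $(X,\pi)$ and $(X',\pi')$, and this isomorphism conjugates $G$ to $G'$. ∎

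Combining the theorem with Proposition 1 gives a statement with no growth hypothesis.

**Corollary 1 (Dichotomy).** *Let $\Theta$ have full weak compatibility or, more generally, only classical systems. Exactly one of the following holds:*

1. *$\Theta$ is a twirled classical theory.*
2. *Some system $A$ satisfies $D(A^k)\geq k!$ for every $k$.*

The threshold has the correct order. If $\log D(A^k)=o(k\log k)$ for every $A$, the theory is subfactorial and Theorem 1 applies. If $o$ is replaced by $O$, the theories $\Theta_0$, $\Theta_1$ and $\Theta_2$ refute $5\Rightarrow1$, $1\Rightarrow3$ and $3\Rightarrow6$, respectively.

### D. Consequences

The order of the group controls how far the theory is from local discriminability.

**Proposition 3.** *A twirled classical theory with $|G|\leq n$ is $n$-local. Conversely, if it is $n$-local, then $|G|\leq\max\{1,2^n-2\}$.*

*Proof.* Let $|G|\leq n$. The effects of $A_1\cdots A_m$ span the invariant functions on $X_{A_1}\times\dots\times X_{A_m}$. These are the invariant polynomials on $\bigoplus_i\mathbb R^{X_{A_i}}$ that are linear in each summand.

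Noether's bound [18] states that, in characteristic zero, the polynomial invariants of a finite group $G$ are generated by those of degree at most $|G|$. The generators can be chosen homogeneous in each summand. A product of such generators has multidegree $(1,\dots,1)$ only if its factors are multilinear invariants on disjoint sets of parties. Each of these sets has size at most $|G|$, which proves $n$-locality.

For the converse, let $H$ be the image of $G$ in $\mathrm{Sym}(X_A)$, and put $h=|H|$. The list of all elements of $X_A$ has a free $H$-orbit $O\subseteq X_S$, where $S=A^{|X_A|}$. The invariant functions on $O^j$ form a space of dimension $h^{j-1}$.

Take $n+1$ parties, each holding $S$, and restrict all effects to $O^{n+1}$. Every product allowed by $n$-locality factorizes along one of the $2^n-1$ bipartitions of the parties. The products along a given bipartition span a space of dimension $h^{n-1}$ that contains the constants. Hence

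$$h^n\leq1+(2^n-1)(h^{n-1}-1).$$

If $h\geq2^n-1$, the right-hand side is at most $h^n-h+1$, which forces $h=1$. So $h\leq\max\{1,2^n-2\}$. Any finitely many distinct elements of $G$ act differently on some single composite system, so the same bound holds for $|G|$. ∎

**Corollary 2.** *The $n$-local theories with no incompatible tests, for $n=1,2,\dots$, are exactly the twirled classical theories of finite groups. The local ones have trivial group and are ordinary classical theories. Those that are bilocal but not local have group $\mathbb Z_2$.*

Bilocal classical theory [6] corresponds to a free action of $\mathbb Z_2$ on each non-trivial system. This accounts for its rule $D(AB)=2D(A)D(B)$.

We next relate the incompatibility of tests to that of observables. The two notions of compatibility coincide for observation tests [2].

**Corollary 3.** *Let $\Theta$ be subfactorial. Suppose that every finite family of functionals that are non-negative on states and sum to $e$ is an observation test. Then $\Theta$ has incompatible tests, in either sense, if and only if it has two incompatible binary observation tests.*

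*Proof.* For a finite-dimensional compact convex state space with unrestricted measurements, all binary measurements are pairwise compatible if and only if the state space is a simplex [1]. In that case the system is classical, since its discriminating test is allowed. If this holds for every system, Theorem 1 gives full compatibility in both senses. The converse is immediate. ∎

By a *finite ontological model* we mean a representation of tests by classical tests on finite sets that preserves both compositions, sums and probabilities. Reference [7] shows that theories with classical systems may or may not admit such a model. Under our assumptions there is an exact criterion.

**Corollary 4.** *A theory with classical systems has a finite ontological model if and only if it is subfactorial.*

*Proof.* Theorem 1 supplies a model in the subfactorial case. Conversely, in any model, perfectly discriminable states have disjoint supports. Hence $D(A^k)\leq|X_A|^k$. ∎

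Finally, Ref. [12] states that *minimal strongly causal bilocal classical theory* has atomic identities and no broadcasting channel. That theory is presented as convex, strongly causal and bilocal, with classical systems. These properties are inconsistent with that statement by Theorem 1.

The discrepancy can be checked directly. A pure state of several systems in bilocal classical theory specifies a value for each system and their relative signs. Given an input $A$, prepare a non-trivial system $A_0$ and a copy $A_{i,s}$ of $A$ for each value $i$ and sign $s$. Choose a pure state in which $A_{i,s}$ has value $i$ and sign $s$ relative to $A_0$. Measure $AA_0$ to find the value $i$ of the input and its sign $s$ relative to $A_0$. Then output $A_{i,s}$ and discard the rest.

The output has the value of the input, and the same sign as the input relative to any environment. This test therefore reads $i$ and sums to the identity. It uses only a preparation, an observation, and a conditioned choice of which systems to discard.

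The separation sought in Ref. [12] does exist: $\Theta_0$ is strongly causal, has classical systems, and yields no information without disturbance. Corollary 1 shows that any such example with an informative measurement must have factorial growth.

## V. Discussion

We have turned the necessary condition of Ref. [2] into a classification for all subfactorial theories, and hence for all $n$-local ones. In these theories, the states of a classical system and its composites record its relation to a reference frame. Preparations, observations and conditioning then suffice to implement every operation that respects the symmetry of the frame. This is why weak and strong compatibility, although different for individual pairs of tests, define the same class of theories.

At factorial growth, a system can stand in arbitrarily many different relations to its environment. The examples $\Theta_0$, $\Theta_1$ and $\Theta_2$ have identical states and observations, yet they differ in whether these relations can be read without disturbance and whether they can be copied.

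We have not classified this second regime. The theory $\Theta_2$ suggests a role for infinite permutation groups such as those of Ref. [14]. The theory $\Theta_1$ shows that a classification of full weak compatibility must also record restrictions on copying.
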